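\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{The Quantum Approximate Optimization Algorithm Can See the Whole Graph and Still Fail: Worst Case Examples at Polynomial Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Quantum Approximate Optimization Algorithm is known to fall short of optimal on Max-Cut and Maximum Independent Set when its depth is a small multiple of $\log n$, because it then sees only part of the graph. We give examples where it falls short at a depth that is a power of $n$. The graphs are unweighted and have diameter two, so the algorithm sees all of the graph after two layers. For Max-Cut and any $\eps>0$, the approximation ratio is at most $16/17+\eps$ up to depth $n^\delta$, where $\delta>0$ depends on $\eps$. For Maximum Independent Set and any $a<1/4$, the ratio is at most $n^{-c}$ up to depth $n^a$, where $c>0$ depends on $a$. The bounds hold for all angles, including angles optimized for the graph, and rest on no complexity assumption. In place of locality we use the fact that the parts of our graphs can exchange only a little information in each layer.
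\end{abstract}

\section{Introduction}

The Quantum Approximate Optimization Algorithm (QAOA) \cite{QAOA} searches for bit strings that make a cost function large. Two of its standard test cases are Max-Cut (MC) and Maximum Independent Set (MIS). At depth $p$ a qubit is influenced only by qubits within distance $p$ in the graph. Farhi, Gamarnik and Gutmann \cite{FGG} used this to show that on bipartite random $d$-regular graphs, if $(d-1)^{2p}<n^A$ with $A<1$, the approximation ratio is at most $1/2+O(1/\sqrt d)$ for MC and $O(\log d/d)$ for MIS. They left open whether anything limits the algorithm once it sees the whole graph. Here we show that it remains limited, on graphs of diameter two, up to a depth that is a power of $n$. The idea is to assemble the graph from pieces that must agree on a hidden word before a good solution can be found. The pieces interact only through a small number of sums of bits, and it takes many layers to reach agreement through so narrow a channel.

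For MIS we improve on both the depth and the ratio of \cite{FGG}, reaching a polynomially small ratio at any depth exponent below $1/4$. For MC the depth improves from logarithmic to polynomial, but the ratio we obtain is $16/17$ rather than $1/2$. Our graphs are not bipartite and their maximum degree grows with $n$, although the MC examples have bounded average degree.

Other limitations that come from locality \cite{BKKT,FGGtypical,DMRF,CHM} also stop at depth $O(\log n)$. Polynomial depth bounds are known when the usual mixer is replaced by the Grover mixer \cite{Grovermixer}, and a hierarchy among constant depths is known for oracle cost functions \cite{Herman}. Assuming $\mathrm{NP}\not\subseteq\mathrm{BQP}$, hardness of approximation \cite{Hastad,OpenAI} limits the QAOA when its angles are found efficiently; see \cite{Hadfield}. We know of no earlier unconditional result that keeps the standard QAOA a constant factor from optimal, on either problem, beyond depth $O(\log n)$.

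The closest earlier technique comes from distributed computing, where lower bounds are proved by cutting a network into parts that must solve set disjointness. Our MIS graphs adapt the code gadgets of Bachrach et al.\ \cite{Bachrach} and of Efron, Grossman and Khoury \cite{EGK}, who bound classical distributed algorithms in this way; see \cite{EKNP} for quantum networks. The many-player problem we use is a version of the one in \cite{AMS}. Our analysis of it follows the polynomial method of Razborov \cite{Razborov} and its direct product form \cite{KSW}, and we prove the statement we need from scratch. For MC we adapt H\aa stad's long code test \cite{Hastad} and use the gadgets of Trevisan, Sorkin, Sudan and Williamson \cite{TSSW}, which is where $16/17$ comes from. We also borrow the ideas of smoothness \cite{Khot} and of decodable proofs \cite{DH}. Probabilistically checkable proofs were combined with disjointness, for another purpose, in \cite{ARW}.

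For a string $\bb=b_1,\ldots,b_n$ on the vertices of a graph, let $W=\sum_i b_i$ be the Hamming weight. The two cost functions are
\begin{align}
C^{\rm MC}&=E^{\rm MC}, & E^{\rm MC}&=\sum_{\langle ij\rangle}(b_i+b_j-2b_ib_j),\\
C^{\rm MIS}&=W-E^{\rm MIS}, & E^{\rm MIS}&=\sum_{\langle ij\rangle}b_ib_j .
\end{align}
We write $E$ for the edge term of whichever problem is being discussed, and $\OPT$ for the largest cost. The approximation ratio is the expected cost divided by $\OPT$. For MIS let $S$ be the set of vertices with bit $1$. Removing one end of each edge inside $S$ leaves an independent set of size at least $C^{\rm MIS}$, so $\OPT$ is the size of the largest independent set.

\section{Quantum Approximate Optimization Algorithm}

There is one qubit for each vertex. The functions $C$, $W$ and $E$ act as diagonal operators, and the mixer is $B=\sum_jX_j$. The QAOA at depth $p$ starts from a symmetric product state $\ket{s}$, usually $\ket{+}^{\otimes n}$, prepares
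\begin{equation}
e^{-i\beta_pB}e^{-i\gamma_pC}\cdots e^{-i\beta_1B}e^{-i\gamma_1C}\ket{s},
\end{equation}
and measures in the computational basis. The angles are any real numbers and may depend on the graph.

It is convenient to bound the larger family of states
\begin{equation}\label{eq:state}
\big(e^{-i\beta_pB}e^{-i\gamma_pE}e^{-i\alpha_pW}\big)\cdots\big(e^{-i\beta_1B}e^{-i\gamma_1E}e^{-i\alpha_1W}\big)\ket{0}^{\otimes n},
\end{equation}
which has $3p$ angles. Up to a phase, every symmetric product state has the form $e^{-i\alpha W}e^{-i\beta B}\ket{0}^{\otimes n}$. So \eqref{eq:state} includes the QAOA at every depth up to $p-1$, with any symmetric product initial state and, for MIS, any strength of the edge penalty. We write $\langle\Psi\rangle$ for the expectation of an operator $\Psi$ in the state \eqref{eq:state}.

\section{Main Result}

Here is the plan. Our graphs are made of many blocks, and in each block $k$ players each build a piece from a private list of words. A block has a good solution when one word appears on all of the lists. If the pieces interact through only a few sums of bits, the probability that the QAOA finds a good solution is a short combination of products of functions of the individual players' lists. We show that such a combination is very unlikely to detect common words in many blocks at once. It is so unlikely that we can afford to maximize over the angles after the graph is chosen. This gives the following two theorems.

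\begin{theorem}\label{thm:MC}
For every $\eps>0$ there is a $\delta>0$ such that, for infinitely many $n$, there is a simple unweighted graph with $n$ vertices, $O_\eps(n)$ edges and diameter two with the following property. At any depth up to $n^\delta$, with any angles and any symmetric product initial state, the QAOA for Max-Cut outputs a cut of size at least $(16/17+\eps)\OPT$ with probability at most $e^{-n^\delta}$.
\end{theorem}

\begin{theorem}\label{thm:MIS}
For every $0<a<1/4$ there is a $c>0$ such that, for infinitely many $n$, there is a simple unweighted graph with $n$ vertices and diameter two with the following property. At any depth up to $n^a$, with any angles and any symmetric product initial state, the output of the QAOA for Maximum Independent Set satisfies both of the following with probability at least $1-e^{-n^a}$.
\begin{enumerate}
\item[(i)] $C^{\rm MIS}\le n^{-c}\,\OPT$.
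\item[(ii)] Every independent set contained in $S$ has size at most $n^{-c}\max(\OPT,|S|)$.
\end{enumerate}
\end{theorem}

The cost never exceeds $\OPT$, so these statements also bound the approximation ratio. Part (ii) shows that no way of pruning the output can help unless it discards all but a polynomially small fraction of $S$.

\step{Hidden words.}
We begin with the facts about random lists, which involve no graphs. Let $\Omega$ be a finite set of words. There are $K$ blocks with $N$ slots each, so $M=KN$ slots in all. Each of $k$ players holds one word in every slot. Player $i$'s input is $Y_i\in\Omega^M$, and $Y=(Y_1,\ldots,Y_k)$.

For $0\le\theta\le1$ we draw $Y$ as follows. Each slot is independently \emph{planted} with probability $\theta$. In a planted slot all players get the same uniformly random word. In any other slot they get independent uniformly random words. We write $\Ex_\theta$ for the expectation.

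For a function $P(Y)$, let $\|P\|$ be the infimum of $\sum_l|c_l|$ over all finite expansions
\begin{equation}
P(Y)=\sum_lc_l\prod_{i=1}^kf_{l,i}(Y_i),\qquad |f_{l,i}|\le1,
\end{equation}
with complex coefficients and functions. The expectation $F(\theta)=\Ex_\theta[P]$ is a polynomial in $\theta$, so it makes sense for complex $\theta$.

\begin{lemma}\label{lem:growth}
For all complex $\theta$ we have $|F(\theta)|\le\|P\|\exp(kM|\theta|^2/2)$.
\end{lemma}

\begin{proof}
It suffices to treat $P=\prod_if_i(Y_i)$ with $|f_i|\le1$. Let $A_u$ be the operator that averages a function on $\Omega^M$ over the word in slot $u$. With $y$ uniform on $\Omega^M$,
\[
F(\theta)=\Ex_y\Big[\prod_u\big(A_u^{\otimes k}+\theta(1-A_u^{\otimes k})\big)(f_1\otimes\cdots\otimes f_k)\Big](y,\ldots,y).
\]
Substitute the telescoping sum $1-A_u^{\otimes k}=\sum_{i=1}^k1^{\otimes(i-1)}\otimes(1-A_u)\otimes A_u^{\otimes(k-i)}$ and expand the product. Let $T_i$ be the set of slots at which the $i$th term is chosen. Then
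\begin{equation}\label{eq:expand}
F(\theta)=\sum_{T_1,\ldots,T_k\ \rm disjoint}\Ex_y\prod_{i=1}^k\theta^{|T_i|}\phi_i(y),
\qquad
\phi_i=\prod_{u\in T_i}(1-A_u)\prod_{u\notin T_i\cup\cdots\cup T_k}A_u\;f_i .
\end{equation}
The factor $\phi_i$ depends only on the sets $T_i,\ldots,T_k$ and on the words of $y$ in those sets. In particular $T_1$ and the words in $T_1$ appear only in the first factor.

Fix $T_2,\ldots,T_k$ and the words in them. Now $f_1$ is a function of the remaining words, bounded by $1$. As $T_1$ varies, the functions $\phi_1$ are mutually orthogonal projections of it, so $\sum_{T_1}\Ex|\phi_1|^2\le1$. By Cauchy--Schwarz,
\[
\sum_{T_1}|\theta|^{|T_1|}\,\Ex|\phi_1|\le\Big(\sum_{T_1}|\theta|^{2|T_1|}\Big)^{1/2}\le(1+|\theta|^2)^{M/2}.
\]
Take absolute values in \eqref{eq:expand} and use this to remove the first factor. The same argument then removes the second factor, and so on. Hence $|F(\theta)|\le(1+|\theta|^2)^{kM/2}$.
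\end{proof}

Suppose next that we have a rule, the same for all blocks, that declares a block \emph{marked} according to the words in it.

\begin{lemma}\label{lem:product}
The following holds for all sufficiently large $z$. Let $k\le z$, $D\ge1$ and $N\ge D^3z^{17}$, and let $h$ be an integer with $K/z\le h\le K$. Suppose that at $\theta=0$ a block is marked with probability at most $z^{-40}$. Suppose that $0\le P\le1$, that $\|P\|\le e^{DK}$, and that $P(Y)=0$ unless at least $h$ blocks are marked. Then $F(z/N)\le z^{-2h}$.
\end{lemma}

\begin{proof}
We use the two constants inequality in the following form. If a polynomial $F$ is bounded in modulus by $m_1$ on the interval $[0,r]$ and by $m_2\ge m_1$ on the disc $|\theta|\le r$, then on that disc
\begin{equation}\label{eq:two}
|F(\theta)|\le m_1^{1-\omega}m_2^{\omega}\qquad\text{for any }\omega\ge\tfrac4\pi\sqrt{|\theta|/r}.
\end{equation}
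To see this, apply the maximum principle to $\ln|F(r\zeta^2)|$ on the upper half of the unit disc. The harmonic function $\frac2\pi\arg\frac{1+\zeta}{1-\zeta}$ is $0$ on the diameter, is $1$ on the arc, and is at most $\frac4\pi|\zeta|$.

We work with three radii,
\[
r_0=\sqrt{D/(zN)},\qquad r_1=z^6/N,\qquad r_2=z^{-40}/N .
\]
They satisfy $r_0\le1$ and $r_1/r_0\le(Dz)^{-2}$. On $[0,r_0]$ we have $|F|\le1$. On the disc of radius $r_0$, Lemma~\ref{lem:growth} gives $|F|\le e^{2DK}\le e^{2Dzh}$. So by \eqref{eq:two},
\begin{equation}\label{eq:outer}
|F(\theta)|\le e^{3h}\qquad\text{for }|\theta|\le r_1 .
\end{equation}

For $0\le\theta\le r_2$ the blocks are marked independently, each with probability at most $N\theta+z^{-40}\le2z^{-40}$. Therefore $F(\theta)\le\binom Kh(2z^{-40})^h\le(2ez^{-39})^h$. Using \eqref{eq:two} again, with \eqref{eq:outer} and $\omega=1/2$,
\begin{equation}\label{eq:inner}
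|F(\theta)|\le(2e^4z^{-39})^{h/2}\qquad\text{for }|\theta|\le r_2/9 .
\end{equation}

Finally apply Hadamard's three circles theorem to the radii $r_2/9<z/N<r_1$. The inner circle has weight $5\ln z/(46\ln z+\ln9)$, so \eqref{eq:outer} and \eqref{eq:inner} give
\[
\ln|F(z/N)|\le-\frac5{46}\cdot\frac{39}2\,h\ln z+O(h),
\]
with an absolute constant in the error term. Since $195/92>2$, the lemma follows.
\end{proof}

\step{The quantum algorithm.}
Let $G(Y)$ be a graph on a fixed set of $n\ge3$ vertices, divided into fixed parts $V_1,\ldots,V_k$. By a \emph{count} we mean a quantity of the form
\[
\nu=\sum_{i=1}^k\nu_i(Y_i,\bb|_{V_i}),
\]
where each $\nu_i$ is integer valued and $\nu$ always lies in $\{0,\ldots,n^2-1\}$.

\begin{lemma}\label{lem:norm}
Suppose that the edge term $E$ of $G(Y)$ and an observable $\Psi$ with $|\Psi|\le1$ are both functions of the same $R$ counts, and that these two functions do not depend on $Y$. Then at any fixed angles $\|\langle\Psi\rangle\|\le n^{(2p+1)R}$.
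\end{lemma}

\begin{proof}
A function of $R$ counts that is bounded by $1$ has a Fourier expansion on the group $\mathbb Z_{n^2}^R$. By Parseval and Cauchy--Schwarz, the absolute values of its coefficients sum to at most $n^R$. Because counts are sums over players, each character is a tensor product of $k$ diagonal unitaries, where the $i$th acts on $V_i$ and depends only on $Y_i$.

Expand $\Psi$ and the $2p$ factors $e^{\pm i\gamma E}$ in $\langle\Psi\rangle$ in this way. The initial state and all the other operators are already products over the parts. So each resulting term is a product over $i$ of a matrix element of a unitary that depends only on $Y_i$.
\end{proof}

\begin{lemma}\label{lem:angles}
Let $P(Y)=\langle\Psi_Y\rangle$, where $\Psi_Y$ is a nonnegative diagonal operator that does not depend on the angles. Suppose that the hypotheses of Lemma~\ref{lem:product} hold for every fixed choice of angles, and that $2n^{9p}\le z^h$. Draw $Y$ with $\theta=z/N$. Then with probability at least $1/2$, we have $P(Y)\le z^{-h}$ for all angles simultaneously.
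\end{lemma}

\begin{proof}
The operators $W$, $E$ and $B$ have integer eigenvalues. So for fixed $Y$, the function $P$ is a trigonometric polynomial in the $3p$ angles, with integer frequencies of size at most $n^2$. It has at most $(2n^2+1)^{3p}\le n^{9p}$ coefficients. Since $P\ge0$, each coefficient is bounded in modulus by the average of $P$ over uniformly random angles. Averaging over $Y$ and using Lemma~\ref{lem:product} gives
\[
\Ex_\theta\big[\max_{\rm angles}P\big]\le n^{9p}z^{-2h}\le z^{-h}/2 .
\]
Markov's inequality finishes the proof.
\end{proof}

\step{One block for Max-Cut.}
We need a graph whose largest cut reveals whether the lists have a common word, and in which the players' pieces meet only at a few vertices. In this part $1/\eps\ge4$ is an integer, and implied constants may depend on $\eps$.

\begin{lemma}\label{lem:block}
There are constants $k$ and $t$, depending only on $\eps$, with the following property. For $\ell\le N$ there are a number $m=N^{O(1)}$, disjoint vertex sets $H_0,\ldots,H_k$, and a rule that turns $k$ lists of $N$ words from $\{0,1\}^\ell$ into a simple graph $H$ on these vertices, such that:
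\begin{enumerate}
\item[(a)] $H$ has $21m$ edges and between $13m$ and $14m$ vertices, and $|H_0|=O(\ell^t)$. Every edge joins $H_i$ to $H_i\cup H_0$ for some $i\ge1$. For $i\ge1$, the edges meeting $H_i$ depend only on list $i$.
\item[(b)] The largest cut is always at most $17m$. It is at least $(17-2\eps)m$ if some word is on every list.
\item[(c)] If any two words from different lists differ in at least $\ell/3$ positions, the largest cut is at most $(16+3\eps)m$.
\end{enumerate}
\end{lemma}

The proof uses two established results.

\emph{Proofs of proximity} \cite{BGHSV}, \cite[Section 9]{Dinur}. There are absolute constants $w$ and $0<\kappa\le1$ with the following property. Any Boolean circuit with inputs $x_1,\ldots,x_\ell$ can be converted into a list of polynomially many constraints, each on $w$ Boolean variables taken from the inputs and some auxiliary variables. An accepted input extends to an assignment that satisfies all the constraints. If an input differs from every accepted input in more than $\ell/12$ positions, every extension violates at least a fraction $\kappa$ of them.

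\emph{Parallel repetition} \cite{Raz}. If a two-prover one-round game has value at most $1-\xi_0$ and answer sets of size at most $s_0$, then its $t$-fold parallel repetition has value at most $\tau^t$. Here $\tau<1$ depends only on $\xi_0>0$ and $s_0$.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
We pass from the lists to a game, from the game to parity equations, and from the equations to a graph.

\emph{The game.} Each player applies the first result, on a private set of variables, to a circuit of size $O(N\ell)$ that accepts exactly the words on that player's list. By repeating the constraints and padding with trivial ones, we arrange that there are exactly $J=N^{O(1)}$ of them, whatever the list. This at worst halves $\kappa$, and we keep the name $\kappa$.

Let $\rho$ be the reciprocal of an integer, to be chosen below. A question for a player is drawn as follows. Choose a constraint $c$ and a position $j\in\{1,\ldots,\ell\}$ uniformly. A \emph{label} for $(c,j)$ is an assignment to the variables of $c$ and to $x_j$ that satisfies $c$. Independently choose $e$, equal to $*$ with probability $1-\rho$ and otherwise uniform in $\{0,\ldots,w\}$. Then define $v$ by
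\[
v=(c,j)\ \text{ if }e=*,\qquad v=x_j\ \text{ if }e=0,\qquad v=\text{the $e$th variable of $c$ otherwise.}
\]
A label for a variable is a bit. A label for $(c,j)$ projects to a label for $v$, by the identity or by restriction.

For two players $i\ne i'$ consider the following game. Choose $j$. Then choose $c,e,v$ for player $i$ and, independently but with the same $j$, choose $c',e',v'$ for player $i'$. Prover I receives $(c,j,c')$ and returns labels for $(c,j)$ and $(c',j)$. Prover II receives $(v,v')$ and returns labels for $v$ and $v'$. They win if the two labels of prover I give $x_j$ the same value and project to the labels of prover II.

Under the hypothesis of (c), the value of this game is bounded away from $1$. Fix deterministic strategies. Call $(c,j,c')$ bad if the provers lose for some $e,e'\in\{0,\ldots,w\}$, and let $\xi$ be the probability of a bad triple. Let $Z_{c'}$ be the assignment to player $i$'s variables that prover II uses when $v'$ is the first variable of $c'$. Define the assignment $Z'_c$ to the variables of player $i'$ in the same way. If the triple is not bad, these assignments agree with the two labels of prover I. In that case $Z_{c'}$ satisfies $c$, $Z'_c$ satisfies $c'$, and the two give $x_j$ the same value.

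It follows that, except with probability $\xi/\kappa$ over $c'$, the input part of $Z_{c'}$ is within distance $\ell/12$ of a word on list $i$. The same holds for $Z'_c$ and list $i'$. When both hold, the two input parts differ in at least $\ell/6$ positions. Since $j$ is independent of $(c,c')$, we get $\xi\ge(1-2\xi/\kappa)/6$, and so $\xi\ge\kappa/8$. The provers therefore lose with probability at least $\kappa\rho^2/(8(w+1)^2)$. The $t$-fold repetition has value at most $\tau^t$, where $\tau<1$ depends only on $\rho$.

\emph{The equations.} Draw $t$ independent questions for a player, written $\bc,\bj,\bv$. Labels are now $t$-tuples, and a label for $\bj$ is a tuple of $t$ bits. A label $\lambda$ for $(\bc,\bj)$ projects to a label $\pi\lambda$ for $\bv$ and to a label $\sigma\lambda$ for $\bj$, given by the values of the $x_j$. Two distinct labels for $(\bc,\bj)$ differ in some coordinate, and $e=*$ in that coordinate with probability $1-\rho$. So, given $(\bc,\bj)$,
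\begin{equation}\label{eq:smooth}
\mathrm{Prob}[\pi\lambda=\pi\lambda']\le\rho\qquad\text{for }\lambda\ne\lambda'.
\end{equation}

A \emph{table} on a label set $\Lambda$ is an odd function from $\{\pm1\}^\Lambda$ to $\{\pm1\}$, stored as one $\pm1$ variable for each pair of opposite arguments. For each $\bj$ there is a table $f_\bj$ shared by all the players. The variables of these tables form $H_0$, so $|H_0|=O(\ell^t)$. Each player also has a private table $g_\bv$ for each $\bv$, and two private tables $L_{\bc\bj}$ and $L'_{\bc\bj}$ for each $(\bc,\bj)$.

Choose uniformly random arguments $a,a',y$ for $f_\bj,g_\bv,L_{\bc\bj}$. Choose independent signs $\mu(\lambda)$, each equal to $-1$ with probability $\eps$. The equation is
\begin{equation}\label{eq:test}
f_\bj(a)\,g_\bv(a')\,L_{\bc\bj}(y)\,L'_{\bc\bj}(y')=1,\qquad
y'(\lambda)=y(\lambda)\,a(\sigma\lambda)\,a'(\pi\lambda)\,\mu(\lambda).
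\end{equation}
In terms of the stored variables, it sets a product of four distinct variables equal to $+1$ or $-1$. The label sets have bounded size, so all the random choices can be made from a fixed number $O((J\ell)^t)$ of equally likely outcomes, the same number for every list. The player writes down one equation for each outcome.

Suppose a word is on every list. Each player extends it to a satisfying assignment, and this gives consistent labels to all questions. Let each table evaluate its argument at its label. The players agree on the shared tables, and the left side of \eqref{eq:test} is a single sign $\mu(\lambda)$. So a fraction $1-\eps$ of the equations hold.

Now assume the hypothesis of (c) and fix any tables. Let $\mathrm{bias}_i$ be the average of the left side of \eqref{eq:test} for player $i$. For a set $T$ of labels, let $\sigma_2T$ and $\pi_2T$ be the sets of points with an odd number of preimages in $T$ under $\sigma$ and $\pi$. Expanding the four tables in Fourier series and dropping their subscripts,
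\begin{equation}\label{eq:bias}
\mathrm{bias}_i=\Ex_{\bc,\bj,\bv}\sum_T(1-2\eps)^{|T|}\,\hat L(T)\,\hat L'(T)\,\hat f(\sigma_2T)\,\hat g(\pi_2T).
\end{equation}
Choose $s$ with $(1-2\eps)^s\le\eps$, and then $\rho\le\eps/s^2$. We have $\sum_T|\hat L(T)\hat L'(T)|\le1$, so the terms with $|T|>s$ contribute at most $\eps$. By \eqref{eq:smooth}, the terms where $|T|\le s$ and $\pi$ is not injective on $T$ contribute at most $s^2\rho\le\eps$. Call the remaining sets $T$ good.

Let every table choose a random label, by picking a set with probability equal to its squared Fourier coefficient and then a uniform element of that set. The set is nonempty because the table is odd. Let $Q_i$ be the probability that, for a random question of player $i$, the label chosen by $L_{\bc\bj}$ projects to the labels chosen by both $f_\bj$ and $g_\bv$. If $T$ is good and $\hat f(\sigma_2T)\ne0$, then some $\lambda\in T$ has $\sigma\lambda\in\sigma_2T$. By injectivity it also has $\pi\lambda\in\pi_2T$. All three sets have at most $s$ elements, so
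\[
Q_i\ge s^{-3}\,\Ex\sum_{T\ \rm good}\hat L(T)^2\hat f(\sigma_2T)^2\hat g(\pi_2T)^2 .
\]
Cauchy--Schwarz applied to the good terms of \eqref{eq:bias} now gives $\mathrm{bias}_i\le2\eps+(s^3Q_i)^{1/2}$.

Let $q_i$ be the probability $Q_i$ conditioned on $\bj$ and on the label chosen by $f_\bj$. Under this conditioning different players are independent. In the repeated game for $i\ne i'$, let prover I answer with the labels chosen by the $L$ tables and prover II with those chosen by the $g$ tables. They win whenever both players' labels are consistent with the label of $f_\bj$. So $\Ex[q_iq_{i'}]\le\tau^t$, and
\[
\Big(\frac1k\sum_iQ_i\Big)^2\le\Ex\Big[\Big(\frac1k\sum_iq_i\Big)^2\Big]\le\frac1k+\tau^t .
\]
Choose $k$ and $t$ so that $s^{3/2}(1/k+\tau^t)^{1/4}\le\eps$. The average bias over the players is then at most $3\eps$. So at least a fraction $(1-3\eps)/2$ of all the equations fail.

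Finally, each player makes a second copy of the private tables and the equations, storing the tables $L'$ of the copy with the opposite sign. The second copies together form a system equivalent to the first, so both bounds on the fraction of failed equations still hold. Exactly half of the equations now have right side $+1$. Let $m$ be the total number of equations.

\emph{The graph.} Every variable that occurs in an equation becomes a vertex, and its sign gives its side of the cut. Consider an equation on variables $\zeta=(\zeta_1,\ldots,\zeta_4)$. If its right side is $+1$, take the four sign vectors $\eta\in\{\pm1\}^4$ with exactly one minus sign. If it is $-1$, take
\[
({+}{+}{+}{+}),\quad({+}{+}{-}{-}),\quad({+}{-}{+}{-}),\quad({+}{-}{-}{+}).
\]
For each $\eta$ add a new vertex. Join it to $\zeta_l$ by an edge if $\eta_l=1$, and by a new path of length two if $\eta_l=-1$. This uses four paths and $20$ edges in the first case, and six paths and $22$ edges in the second.

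Given $\zeta$, the best placement of the new vertices cuts
\[
(\text{number of paths})+\sum_\eta\Big(2+\tfrac12|\eta\cdot\zeta|\Big)
\]
of these edges. If the equation holds, the four values of $|\eta\cdot\zeta|$ are $2,2,2,2$. If it fails, they are $4,0,0,0$ in some order. So the first gadget gives $16$ or $14$, and the second gives $18$ or $16$. Summing over the equations, the best cut that extends a given assignment has size
\[
17m-2\,(\text{number of failed equations}).
\]
This proves (b) and (c). Each equation has three private variables and at most ten new vertices. We let $H_i$ consist of these vertices for player $i$, padded with isolated vertices to size $13m/k$. Each vertex of $H_0$ occurs in an equation, and each equation contains just one, so $|H_0|\le m$. This proves (a).
\end{proof}

\step{Max-Cut.}
We can now prove Theorem~\ref{thm:MC}. We may assume that $1/\eps\ge4$ is an integer. Take $k$ and $t$ from Lemma~\ref{lem:block}, let $z$ be a large multiple of $1/\eps$, and set
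\[
p=z,\qquad D=K=z^2,\qquad h=\eps K,\qquad N=z^{23},\qquad \ell=\lceil2000\ln z\rceil,\qquad\Omega=\{0,1\}^\ell .
\]
Mark a block if two of its words, held by different players, differ in fewer than $\ell/3$ positions. By Hoeffding's inequality, at $\theta=0$ this has probability at most $(kN)^2e^{-\ell/18}\le z^{-40}$.

To form $G(Y)$, take the disjoint union of the graphs $H$ of the $K$ blocks. Replace each vertex by $\Delta=14/\eps$ twins and each edge by a complete bipartite graph. This multiplies the largest cut by exactly $\Delta^2$, as one sees by choosing a random twin of each vertex. Then add one apex vertex joined to all the others, which adds at most $14Km\Delta=\eps Km\Delta^2$ edges. The graph has diameter two, $n=z^{O(1)}$ vertices and $O(n)$ edges.

Call the apex and the twins of the vertices in the sets $H_0$ special, and put them in $V_1$. Put the twins of the vertices in the sets $H_i$ in $V_i$. For each special vertex we use three counts: its bit, the number of its non-special neighbors with bit $0$, and the number with bit $1$. One more count is the number of cut edges with no special end. The edges between special vertices do not depend on $Y$, so $E$ is a fixed function of these $R=O(K\ell^t)$ counts.

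Let $P(Y)$ be the probability that the measured cut has size at least $(16+5\eps)Km\Delta^2$. By Lemma~\ref{lem:norm},
\[
\ln\|P\|\le(2p+1)R\ln n\le Kz(\ln z)^{O(1)}\le DK .
\]
If fewer than $h=\eps K$ blocks are marked, then by parts (b) and (c) of Lemma~\ref{lem:block} every cut is smaller than $(16+3\eps+\eps+\eps)Km\Delta^2$, and so $P(Y)=0$. Also $2n^{9p}\le z^h$ for large $z$. Thus Lemma~\ref{lem:angles} applies.

At $\theta=z/N$, every block has a planted slot except with probability at most $Ke^{-z}$. So there is a $Y$ for which $\OPT\ge(17-2\eps)Km\Delta^2$ and $P(Y)\le z^{-h}\le e^{-z}$ for all angles. Since
\[
\frac{16+5\eps}{17-2\eps}<\frac{16}{17}+\eps,
\]
Theorem~\ref{thm:MC} follows on choosing $\delta$ small enough that $n^\delta\le z-1$ for all large $z$. \qed

\step{Maximum Independent Set.}
To prove Theorem~\ref{thm:MIS}, fix a positive integer $b$ with $b/(4b+53)>a$. Let $q$ be a large integer and set
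\[
z=k=\ell=q^2,\qquad p=q^b,\qquad K=pq^2,\qquad h=pq,\qquad D=pq^4,\qquad N=D^3z^{17}.
\]
The words are strings of length $\ell$ over an alphabet of $q$ letters. Mark a block if it has a slot in which all players hold the same word. At $\theta=0$ this has probability at most $Nq^{-\ell(k-1)}\le z^{-40}$.

The graph has a vertex $(i,u,j)$, placed in $V_i$, for each player $i$, slot $u$ and position $j$. This vertex carries the $j$th letter of the word that player $i$ holds in slot $u$. Two vertices of the same block are joined if
\begin{enumerate}
\item[(1)] they have the same position and carry different letters, or
\item[(2)] they have the same player and different slots.
\end{enumerate}
We add an apex joined to all other vertices and place it in $V_1$. The graph has diameter two and $n=KNk\ell+1=q^{4b+52}+1$ vertices. For large $q$ we have $n^a\le p-1$.

Within a block, an independent set uses at most one slot per player, so it has at most $k\ell=q^4$ vertices. The $q^4$ vertices of a planted slot are independent. So $\OPT=Kq^4$ when every block has a planted slot, which at $\theta=z/N$ fails with probability at most $Ke^{-z}$.

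The unplanted slots do much worse. Condition on which slots are planted. An independent set made from the unplanted slots of one block is described by a choice of unplanted slot for each player and a word $x$. Its size is at most the number of pairs $(i,j)$ for which the word chosen for player $i$ agrees with $x$ in position $j$. For fixed choices this number is binomial with mean $q^3$, so by the Chernoff bound it reaches $6q^3$ with probability at most $2^{-6q^3}$. Over all blocks there are at most $KN^kq^\ell=e^{O(q^2\ln q)}$ choices. Hence, with probability tending to $1$,
\begin{equation}\label{eq:typical}
\OPT=Kq^4\quad\text{and every independent set has at most $6Kq^3$ vertices in unplanted slots.}
\end{equation}

For each block, position and letter, take as a count the number of vertices of $S$ in that block and position that carry that letter. These $Kq^3$ counts determine the number of edges of type (1) inside $S$. Take three more counts: the number of edges inside $S$ that are of type (2) but not of type (1), the bit of the apex, and $W$. Then $E$ is a fixed function of the counts.

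Now consider the following experiment. Measure the state to get $S$, and if $S$ is nonempty draw $h$ vertices from it, uniformly and independently. The experiment succeeds if these vertices lie in $h$ different blocks and each belongs to a slot in which all players hold the same word. Let $P(Y)$ be the probability of success. It vanishes unless at least $h$ blocks are marked.

To bound its norm, write
\[
P(Y)=\sum_{v_1,\ldots,v_h}\ \sum_{x_1,\ldots,x_h\in\Omega}\Big\langle\frac{b_{v_1}\cdots b_{v_h}}{W^h}\Big\rangle\prod_{i=1}^k\mathbf 1\big[\text{for each $l$, player $i$ holds $x_l$ in the slot of $v_l$}\big].
\]
Here the vertices $v_l$ lie in different blocks, and the fraction is taken to be $0$ when $W=0$. Each observable is a function of $W$ and the one additional count $b_{v_1}+\cdots+b_{v_h}$. So Lemma~\ref{lem:norm} gives
\[
\ln\|P\|\le h\ln(nq^\ell)+(2p+1)(Kq^3+4)\ln n=O(Kpq^3\ln q),
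\]
which is at most $DK$ for large $q$. Also $2n^{9p}\le z^h$ for large $q$. By Lemma~\ref{lem:angles} there is a choice of planted slots and of $Y$ for which \eqref{eq:typical} holds and $P(Y)\le z^{-h}=q^{-2h}$ for all angles. Fix this graph.

Suppose that $S$ contains an independent set $I$ with
\begin{equation}\label{eq:large}
|I|\ge\frac{14}q\max(\OPT,|S|).
\end{equation}
Then $|I|\ge14Kq^3$, and $I$ does not contain the apex. At most $6Kq^3$ of its vertices are in unplanted slots, and any $h$ blocks contain at most $hq^4=Kq^3$ of them. So at each draw at least $|I|/2\ge|S|/q$ vertices of $S$ lie in planted slots of blocks not yet visited. Given such an $S$, the experiment succeeds with probability at least $q^{-h}$. The probability that $S$ contains an independent set satisfying \eqref{eq:large} is therefore at most
\[
q^hP(Y)\le q^{-h}\le e^{-n^a}.
\]

Suppose that there is no such set and that $C^{\rm MIS}=W-E>0$. By Tur\'an's theorem, $S$ contains an independent set of size at least $W^2/(W+2E)>W/3$, so $|S|<3\,\OPT$. Since $S$ also contains an independent set of size at least $C^{\rm MIS}$, we conclude that $C^{\rm MIS}<(42/q)\OPT$. With $c=1/(4b+54)$ we have $42/q\le n^{-c}$ for large $q$. This proves both parts of Theorem~\ref{thm:MIS}. \qed

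\section{Discussion}

Seeing the whole graph does not remove the limitations of the QAOA. In our examples every qubit is within distance two of every other, yet the algorithm stays away from the optimum for polynomially many layers. The reason is that the cost operator couples the pieces of the graph through only a few sums, which limits how quickly they can find a word they have in common. The probability of a good output is at most $\exp(-n^{\Omega(1)})$ at all angles, so neither training nor polynomially many repeated runs will help. The obstacle is also different from computational hardness: given the lists, a classical computer finds an optimal independent set in our graphs by looking for the common words.

Several questions remain. Our graphs are very large and we have not optimized the exponents; in particular $\delta$ depends on the constants in parallel repetition. For Max-Cut, $16/17$ is above the Goemans--Williamson ratio $0.878\ldots$ \cite{GW}. We do not know whether the bound can be lowered to that value at polynomial depth, or to the value $1/2$ found in \cite{FGG} at logarithmic depth. Finally, the argument relies on vertices of high degree, through which many edges can act as a single sum. Whether the QAOA can be held a constant factor from optimal on bounded degree graphs, at depths that grow faster than $\log n$, is still open.

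\end{document}
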